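\documentclass[reqno, a4paper, 10pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\seq}{\subseteq}
\newcommand{\oB}{\overline{B}}
\newcommand{\uB}{\underline{B}}
\newcommand{\sep}{\textup{(SEP$_{\lambda,\mu}$)}}

\begin{document}
\title[An Elementary Proof of the Perkins Embedding]
{An Elementary Proof of the Perkins Embedding for General Starting Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Perkins embedding solves the Skorokhod embedding problem by stopping
Brownian motion when its running maximum and running minimum enter a planar
barrier. Grass extended it to arbitrary starting laws, using the monotonicity
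principle of Beiglb\"ock, Cox and Huesmann for four successive optimization
problems.

We give a short and self-contained proof of Grass's theorem. The barrier is
obtained from barriers on a grid. Both optimality properties, and also
uniqueness, follow from two optional stopping identities, one for each type of
line in the barrier.
\end{abstract}
\maketitle

\section{Introduction}

Fix probability measures $\lambda$ and $\mu$ on $\R$ with finite second moments,
such that $\int f\,d\lambda\le\int f\,d\mu$ for all convex $f$. Let $B$ be a
Brownian motion with $B_0\sim\lambda$. The Skorokhod embedding problem
\cite{Sk65} asks for a stopping time $\tau$ with
\begin{equation}
  B_\tau\sim\mu \quad\text{and}\quad \E[\tau]<\infty. \tag{SEP$_{\lambda,\mu}$}
\end{equation}
We call such a $\tau$ a \emph{solution}. Many solutions are known, and those with
extremal properties give sharp martingale inequalities and robust price bounds;
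see the surveys \cite{Ob04, Ho11}.

\subsection*{Perkins Embedding}
Write $\oB_t=\max_{s\le t}B_s$ and $\uB_t=\min_{s\le t}B_s$. For
$\lambda=\delta_0$, Perkins \cite{Pe86} found a solution that makes $\oB_\tau$ as
small and $\uB_\tau$ as large as possible in first order stochastic dominance.
For general $\lambda$, Hobson and Pedersen \cite{HoPe02} minimized the law of
$\oB_\tau$ by a stopping rule with external randomization. Grass \cite{Gr23} then
showed that the geometry of Perkins' rule carries over to general $\lambda$.

To state her result, define for $a<b$ the \emph{v-line} and the \emph{h-line}
\[
  V(a,b):=\{b\}\times[a,b],\qquad
  H(a,b):=\big([a,b]\times\{a\}\big)\cup\big(\{a\}\times(-\infty,a]\big).
\]
A \emph{vh-barrier} is the union of an arbitrary family of such lines. For
$R\seq\R^2$ put
\[
  \tau_R:=\inf\{t\ge0:(\oB_t,\uB_t)\in R\}.
\]
A stopping time $\tau$ is a \emph{barrier time} if $\tau=\tau_R$ on $\{\tau>0\}$
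for some vh-barrier $R$. (Allowing single points of the diagonal as degenerate
lines would not change this notion.) A \emph{barrier solution} is a barrier time
that solves \sep. Finally, $\lambda\wedge\mu$ is the largest measure below both
$\lambda$ and $\mu$.

\begin{thm}[{\cite[Theorem 1]{Gr23}}]\label{thm:main}
There is a barrier solution $\tau_P$ such that
\begin{equation}\label{eq:zero}
  P[\tau_P=0,\,B_0\in A]=(\lambda\wedge\mu)(A)\quad\text{for all Borel }A\seq\R.
\end{equation}
It has the following properties.
\begin{enumerate}[\upshape(i)]
\item In first order stochastic dominance, $\tau_P$ minimizes the law of
  $\oB_\tau$ among all solutions, and maximizes the law of $\uB_\tau$ among all
  these minimizers.
\item If $\lambda\perp\mu$, then $\tau_P>0$ a.s., and $\tau_P$ is a stopping time
  of the augmented filtration of $B$.
\item Every barrier solution $\sigma$ satisfies $\sigma=\tau_P$ a.s.\ on
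  $\{\sigma>0,\tau_P>0\}$. In particular $\sigma=\tau_P$ a.s.\ if the two stop at
  time $0$ on the same event, which is automatic when $\lambda\perp\mu$.
\end{enumerate}
\end{thm}

The proviso about time $0$ in (iii) is implicit in \cite{Gr23} and cannot be
omitted, see Section \ref{s:example}.

\subsection*{Barrier Type Solutions}
Embeddings by hitting times of barriers go back to Root \cite{Ro69} and Rost
\cite{Ro71}, and their uniqueness to Loynes \cite{Lo70}. Beiglb\"ock, Cox and
Huesmann \cite{BeCoHu17} derived such embeddings from a general monotonicity
principle for optimal randomized stopping times. The proof of Theorem
\ref{thm:main} in \cite{Gr23}, the only earlier one we know of, extends this
principle to lexicographic problems and applies it with four cost functions. It
then adapts Loynes' argument to finely closed barriers in a doubled phase space,
and deduces stochastic dominance from uniqueness.

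The proof below needs none of this theory, and no earlier embedding theorem. Its
tools are optional stopping, the strong Markov property, Tanaka's formula, and
the theorems of Prokhorov and Skorokhod on weak convergence. The main point is
that each line has an expectation attached to it which is extremal exactly for
the stopping times that do not run past the line (Lemma \ref{lem:two}). Comparing
these expectations shows that every barrier solution is optimal. Two barrier
solutions must then have the same expectations, so neither runs past a line of
the other, and they coincide.

Several ingredients have precedents. Approximation by atomic target laws is
Root's method, which Cox and Peskir \cite{CoPe15} used for reversed barriers.
They take limits of barriers. We instead read the barrier off the support of a
limit law, as McCann \cite{Mc95} does for cyclically monotone sets. The
comparison of maxima is a version of the Hobson--Pedersen bound \cite{HoPe02},
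phrased with potential functions in the manner of Chacon and Walsh \cite{ChWa76}.
The identity for v-lines is the gambler's ruin computation, which also gives one
of the bounds of Cox and Ob{\l}\'oj \cite{CoOb15}. The comparison of minima uses
the argument behind Skorokhod's reflection lemma \cite[Lemma VI.2.1]{ReYo99}.

\subsection*{Outline of the Article}
Section \ref{s:lines} contains three lemmas on lines. Existence and optimality
are proved in Section \ref{s:perkins}. Section \ref{s:unique} proves uniqueness
and completes the proof of Theorem \ref{thm:main}.

\section{Stopping at Lines}\label{s:lines}

As in \cite{Gr23}, $B$ is a Brownian motion on a stochastic basis
$(\Omega,\G,(\G_t)_{t\ge0},P)$ that carries a $\G_0$-measurable uniform random
variable $U$ independent of $B$. Filtrations satisfy the usual conditions. Let
$T_z:=\inf\{t\ge0:B_t=z\}$. By the strong Markov property, for every stopping
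time $S$, a.s.\ on $\{S<\infty\}$,
\begin{equation}\label{eq:osc}
  B\text{ takes values above and below }B_S\text{ in every interval }
  (S,S+\varepsilon).
\end{equation}
Taking $S=0$ gives $\uB_t<B_0<\oB_t$ for all $t>0$. Taking $S=T_a$ and $S=T_b$
gives
\begin{equation}\label{eq:noatom}
  P[\uB_{T_b}=a]=P[\oB_{T_a}=b]=0\qquad\text{for }a<b.
\end{equation}

\subsection{Hitting a Barrier}
A line has \emph{level} $z$ if it meets the diagonal at $(z,z)$. It is then
either first hit at time $T_z$ or never hit. More precisely,
\begin{equation}\label{eq:hit}
  \tau_{V(a,b)}=T_b\ \text{ if }B_0\le b\text{ and }\uB_{T_b}\ge a,\qquad
  \tau_{H(a,b)}=T_a\ \text{ if }\oB_{T_a}\le b,
\end{equation}
and otherwise these times are infinite. Put $Y_t:=(\uB_t,\oB_t,B_t)$, and
parametrize the lines by $\Delta:=\{(a,b,z):a<b,\ z\in\{a,b\}\}$ through
\[
  \ell(a,b,b):=V(a,b),\qquad \ell(a,b,a):=H(a,b).
\]
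From \eqref{eq:hit} we see that for every line $\ell$,
\begin{equation}\label{eq:own}
  t=\tau_\ell\in(0,\infty)\quad\Longrightarrow\quad
  Y_t\in\Delta\text{ and }\ell(Y_t)\seq\ell.
\end{equation}

Each vh-barrier $R$ comes with a family of lines whose union it is. By a
\emph{line of $R$} we mean a line contained in a member of this family. Thus
$\tau_R$ is the infimum of $\tau_\ell$ over the lines $\ell$ of $R$. In the next
two lemmas $\tau$ is a barrier time with barrier $R$. Monotone sequences are
allowed to be constant.

\begin{lem}\label{lem:entry}
Almost surely on $\{0<\tau<\infty\}$, one of the following holds.
\begin{itemize}
\item[\textup{(v)}] $B_\tau=\oB_\tau>\uB_\tau$, and there are lines
  $V(\uB_\tau,b_k)$ of $R$ with $b_k\downarrow B_\tau$.
\item[\textup{(h)}] $B_\tau=\uB_\tau<\oB_\tau$, and there are lines
  $H(a_k,\oB_\tau)$ of $R$ with $a_k\uparrow B_\tau$.
\end{itemize}
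\end{lem}

\begin{proof}
By \eqref{eq:own} there are times $t_k\downarrow\tau$ such that each
$\ell(Y_{t_k})$ is a line of $R$. We may assume that these lines have the same
type. If they are v-lines, then $B_\tau=\oB_\tau>\uB_\tau$ by continuity. Hence
$\uB_{t_k}=\uB_\tau$ for large $k$, and (v) holds with $b_k=\oB_{t_k}$. In the
same way h-lines give (h).
\end{proof}

A random time $\rho$ \emph{respects} the line $\ell$ if $\rho\le\tau_\ell$ a.s.
Clearly $\tau$ respects every line of $R$. The next lemma handles the uncountably
many null sets in the converse direction.

\begin{lem}\label{lem:count}
If a random time $\rho$ respects every line of $R$, then $\rho\le\tau$ a.s.\ on
$\{\tau>0\}$.
\end{lem}

\begin{proof}
For each open interval $I$ with rational endpoints, consider the lines of $R$
with level in $I$. Select countably many of them, so that for each $V(a,b)$ among
them some selected $V(a',b')$ has $a'\le a$, and for each $H(a,b)$ among them
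some selected $H(a',b')$ has $b'\ge b$. Almost surely $\rho\le\tau_\ell$ for all
selected lines $\ell$ at once.

Suppose $0<\tau<\infty$, and let $t>\tau$ be close to $\tau$. In case (v),
\eqref{eq:osc} gives $B_0<B_\tau<\oB_t$, while $\uB_t=\uB_\tau$. Choose $I$ with
$B_\tau\in I\seq(B_0,\oB_t)$. It contains some $b_k$, so there is a selected
$V(a',b')$ with $b'\in I$ and $a'\le\uB_t$. In case (h), choose $I$ with
$B_\tau\in I\seq(\uB_t,\oB_t)$ to find likewise a selected $H(a',b')$ with
$a'\in I$ and $b'\ge\oB_t$. By \eqref{eq:hit} the selected line is hit by time
$t$, so $\rho\le t$. Let $t\downarrow\tau$.
\end{proof}

\subsection{Two Identities}
For an integrable stopping time $\rho$ and $a\le b$ define
\[
  h_\rho(a,b):=\E\big[(a-B_\rho)^+;\ \oB_\rho\le b\big],\qquad
  v_\rho(a,b):=\E\big[B_\rho-a;\ \uB_\rho\ge a,\ \oB_\rho\le b\big].
\]
The functions $h_0$ and $v_0$, obtained for $\rho=0$, depend only on $\lambda$.

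\begin{lem}\label{lem:two}
We have $h_\rho(b,b)=h_0(b,b)$, and for $a<b$,
\begin{align*}
  h_\rho(a,b)&\ge h_0(a,b),\quad
    \text{with equality if and only if $\rho$ respects $H(a,b)$},\\
  v_\rho(a,b)&\le v_0(a,b),\quad
    \text{with equality if and only if $\rho$ respects $V(a,b)$}.
\end{align*}
\end{lem}

\begin{proof}
Let $S:=\inf\{t\ge0:B_t>b\}$, and let $L^a$ be the local time of $B$ at $a\le b$.
By Tanaka's formula,
\[
  h_\rho(a,b)=\E\big[(a-B_{\rho\wedge S})^+\big]
  =h_0(a,b)+\tfrac12\E\big[L^a_{\rho\wedge S}\big].
\]
Almost surely, $L^a_t>0$ exactly for $t>T_a$ (see \cite[Chapter VI]{ReYo99}). So
the last term vanishes if and only if $\{T_a<\rho\wedge S\}$ is null. For $a=b$
this event is null by \eqref{eq:osc}. For $a<b$ it equals
$\{\tau_{H(a,b)}<\rho\}$ by \eqref{eq:hit}.

Next, on $\{a\le B_0\le b\}$ stop the martingale $B-a$ at $\rho$ or on leaving
$[a,b]$, whichever comes first. Leaving through $a$ contributes $0$. Leaving
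through $b$ contributes $b-a$, and by \eqref{eq:osc} and \eqref{eq:hit} it is
a.s.\ the same as hitting $V(a,b)$. Hence
\[
  v_0(a,b)=v_\rho(a,b)+(b-a)\,P[\tau_{V(a,b)}<\rho].\qedhere
\]
\end{proof}

\section{The Perkins Embedding}\label{s:perkins}

\subsection{Existence}
We first place lines on a grid and make them as long as $\mu$ permits.

\begin{lem}\label{lem:grid}
There are vh-barriers $R_n$ whose hitting times $\tau_n$ satisfy
$\sup_n\E[\tau_n]<\infty$ and $\mathrm{Law}(B_{\tau_n})\to\mu$ weakly. Moreover
$Y_{\tau_n}\in\Delta$ and $\ell(Y_{\tau_n})\seq R_n$ a.s.
\end{lem}

\begin{proof}
Fix $n\ge1$ and a translate $G$ of $\frac1n\mathbb Z$ with $\lambda(G)=0$. Put
$G':=G\cap(-n,n)$ and, for $z\in G$,
\[
  e_z(x):=(1-n|x-z|)^+,\qquad c_z:=\int e_z\,d\mu.
\]
The lines of level $z$ are totally ordered by inclusion. We record this order by
giving $V(a,z)$ the rank $1/(a-z)$ and $H(z,b)$ the rank $b-z$. Let $A_z$ be the
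rank of $\ell(Y_{T_z})$. Its law has no atoms, by \eqref{eq:noatom}.

Given $r\in[-\infty,\infty]^{G'}$, set $r_z:=\infty$ for $z\in G\setminus G'$.
Let $R(r)$ be the union, over $z\in G$, of the lines of level $z$ and rank at
most $r_z$. By \eqref{eq:hit}, a.s.
\[
  \tau_{R(r)}=\min\{T_z:z\in G,\ A_z\le r_z\}\in(0,\infty).
\]
Hence $p_z(r):=P[B_{\tau_{R(r)}}=z]$ is continuous in $r$, and nonincreasing in
$r_y$ for $y\ne z$. The set
\[
  \{r:\ p_z(r)\le c_z\text{ for all }z\in G'\}
\]
is compact and contains $(-\infty,\dots,-\infty)$. Choose $r$ in it to maximize
$\sum_{z\in G'}\arctan r_z$. Then
\begin{equation}\label{eq:full}
  p_z(r)=c_z\quad\text{whenever }r_z<\infty,
\end{equation}
since otherwise $r_z$ could be increased. Put $R_n:=R(r)$. The last assertion of
the lemma follows from \eqref{eq:own}.

Let $f$ and $g$ be the piecewise linear interpolations of $x^2$ on $G$ and on
$F:=\{z\in G:r_z=\infty\}$, respectively. Both are convex. Until time $\tau_n$
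the path stays between two neighbouring points of $F$, where $g$ is affine. The
gaps of $F$ have bounded length, so
$\E[g(B_{\tau_n})]=\int g\,d\lambda\le\int g\,d\mu$. Also $g-f$ is a linear
combination of the finitely many $e_z$ with $z\notin F$, so \eqref{eq:full} gives
$\E[(g-f)(B_{\tau_n})]=\int(g-f)\,d\mu$. Subtracting and using Wald's identity,
\[
  \E[\tau_n]+\E[B_0^2]=\E[B_{\tau_n}^2]=\E[f(B_{\tau_n})]
  \le\int f\,d\mu\le\int x^2\,d\mu+1.
\]
This bounds $\E[\tau_n]$ and shows that the laws of $B_{\tau_n}$ are tight. For
continuous $\varphi\ge0$ with compact support and large $n$,
\[
  \E[\varphi(B_{\tau_n})]\le\sum_{z\in G}\varphi(z)c_z
  \longrightarrow\int\varphi\,d\mu\qquad(n\to\infty).
\]
So every limit law is a probability measure below $\mu$, and thus equals $\mu$.
\end{proof}

\begin{prp}\label{prp:exist}
If $\lambda\perp\mu$, there is a vh-barrier $R$ such that $\tau_R$ is an a.s.\
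positive stopping time of the augmented filtration of $B$ and solves \sep.
\end{prp}

\begin{proof}
Choose compact sets $K_j$ whose union $K$ satisfies $\mu(K)=1$ and
$\lambda(K)=0$. The laws of $(B,\tau_n)$ on $C(\R_+)\times\R_+$ are tight. The
assertion concerns only the law of $B$, so we may change the probability space.
By the theorems of Prokhorov and Skorokhod we may thus assume that, along a
subsequence, copies $(B^n,\rho_n)$ of $(B,\tau_n)$ converge a.s.\ to a pair
$(B,\rho)$.

The random time $\rho$ satisfies $B_\rho\sim\mu$, and $\E[\rho]<\infty$ by
Fatou's lemma. It is a.s.\ positive because $B_0\notin K$ and $B_\rho\in K$. Also
$B_\rho\in\{\uB_\rho,\oB_\rho\}$, as this property passes to the limit. Hence
$Y_\rho\in\Delta$ a.s. Let $\Gamma\seq\R^3$ be the support of the law of
$Y_\rho$, and define
\[
  R^j:=\bigcup\big\{\ell(a,b,z):(a,b,z)\in\Gamma\cap\Delta,\ z\in K_j\big\},
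  \qquad R:=\bigcup_jR^j.
\]
These sets are $\sigma$-compact, so their hitting times are stopping times of the
augmented filtration of $B$. It remains to show that $\tau_R=\rho$ a.s. Since
$(\oB_\rho,\uB_\rho)\in\ell(Y_\rho)\seq R$ a.s., we have $\tau_R\le\rho$.

We claim that $\rho$ respects $\ell(y)$ for each $y=(a,b,z)\in\Gamma\cap\Delta$
with $z\in K$. For large $n$, any given neighbourhood of $y$ contains
$Y_{\tau_n}$ with positive probability. So there are points $y_n\to y$ in
$\Delta$ with $\ell(y_n)\seq R_n$, and these lines eventually have the type of
$\ell(y)$. Recall that $B_0\ne z$ a.s. By \eqref{eq:osc}--\eqref{eq:hit}, a.s.\ on
$\{\tau_{\ell(y)}<\rho\}$ any $t$ slightly larger than $T_z$ satisfies $t<\rho$
and
\[
  a<\uB_t,\ \ B_0<b<\oB_t\quad\text{if }z=b,\qquad\qquad
  \uB_t<a<\oB_t<b\quad\text{if }z=a.
\]
These inequalities are strict, so for large $n$ they also hold for $B^n$,
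$\rho_n$ and $y_n$. By \eqref{eq:hit}, the extrema of $B^n$ then hit
$\ell(y_n)\seq R_n$ before time $\rho_n$. This contradicts the definition of
$\rho_n$, and the claim follows.

Finally $\tau_{R^j}>0$ a.s., because $B_0$ lies outside the closed set $K_j$.
Lemma \ref{lem:count} gives $\rho\le\tau_{R^j}$ a.s.\ for each $j$, and therefore
$\rho\le\inf_j\tau_{R^j}=\tau_R$.
\end{proof}

\subsection{Optimality}
For a solution $\rho$ and $a<b$ put
\[
  k_\rho(a,b):=\E\big[(B_\rho-a)^+;\ \uB_\rho<a,\ \oB_\rho\le b\big].
\]
Since $(x-a)^+=(a-x)^+-(b-x)^++(b-a)$ for $x\le b$, and $h_\rho(b,b)=h_0(b,b)$,
\begin{equation}\label{eq:parity}
  k_\rho(a,b)+v_\rho(a,b)=h_\rho(a,b)-h_0(b,b)+(b-a)\,P[\oB_\rho\le b].
\end{equation}

\begin{prp}\label{prp:opt}
Let $\tau$ be a barrier solution and let $\sigma$ be any solution.
\begin{enumerate}[\upshape(a)]
\item We have $h_\tau\le h_\sigma$, and $P[\oB_\tau>b]\le P[\oB_\sigma>b]$ for
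  all $b$.
\item If $\oB_\sigma$ and $\oB_\tau$ have the same law, then $k_\tau\le k_\sigma$,
  and $P[\uB_\tau<a]\le P[\uB_\sigma<a]$ for all $a$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $R$ be the barrier of $\tau$.

(a) Fix $b$. As $B_\tau$ and $B_\sigma$ have the same law, for $a\le b$ we have
\[
  w(a):=h_\tau(a,b)-h_\sigma(a,b)
  =\E\big[(a-B_\sigma)^+;\ \oB_\sigma>b\big]-\E\big[(a-B_\tau)^+;\ \oB_\tau>b\big].
\]
The function $w$ is continuous and tends to $0$ at $-\infty$. By Lemma
\ref{lem:two}, $w(b)=0$, and $w(a)\le0$ whenever $H(a,b)$ is a line of $R$.

Suppose that $I\seq(-\infty,b)$ is a component of the open set $\{w>0\}$. The
event $\{B_\tau\in I,\ \oB_\tau>b\}$ is null. Indeed, on it case (h) of Lemma
\ref{lem:entry} would give a line $H(a_k,b)\seq H(a_k,\oB_\tau)$ of $R$ with
$a_k\in I$. So the last expectation above is affine in $a\in I$, and $w$ is
convex on $I$. But $w$ is positive on $I$ and tends to $0$ at both ends, a
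contradiction. Thus $w\le0$.

Since $w(b)=0$, the left derivative of $w$ at $b$ is nonnegative, that is,
\[
  P[B_\tau<b,\ \oB_\tau\le b]\ge P[B_\sigma<b,\ \oB_\sigma\le b].
\]
This is the second assertion if $\mu(\{b\})=0$. Right-continuity extends it to
all $b$.

(b) Fix $a$ and let $W:=\{b>a:k_\tau(a,b)\le k_\sigma(a,b)\}$. By
\eqref{eq:parity}, the hypothesis and (a),
\[
  k_\sigma-k_\tau=(h_\sigma-h_\tau)+(v_\tau-v_\sigma)\ge v_\tau-v_\sigma.
\]
By Lemma \ref{lem:two}, $W$ therefore contains every $b$ for which $V(a,b)$ is a
line of $R$. By right-continuity, $W$ is closed under decreasing limits in
$(a,\infty)$. On $\{\uB_\tau<a<B_\tau\}$ we are in case (v) of Lemma
\ref{lem:entry}, and $V(a,b_k)\seq V(\uB_\tau,b_k)$. Hence
\begin{equation}\label{eq:W}
  B_\tau=\oB_\tau\in W\quad\text{a.s.\ on }\{\uB_\tau<a<B_\tau\}.
\end{equation}
So $k_\tau(a,\cdot)$ is the distribution function of a measure carried by $W$.
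For every $b>a$ it follows, with $\sup\emptyset=0$, that
\[
  k_\tau(a,b)=\sup_{x\in W,\,x\le b}k_\tau(a,x)
  \le\sup_{x\in W,\,x\le b}k_\sigma(a,x)\le k_\sigma(a,b).
\]

By Fubini's theorem, every solution $\rho$ satisfies
\[
  \int_a^\infty\frac{k_\rho(a,b)}{(b-a)^2}\,db
  =\E\Big[\frac{B_\rho-a}{\oB_\rho-a};\ \uB_\rho<a<B_\rho\Big]
  \le P[\uB_\rho<a<B_\rho],
\]
and by \eqref{eq:W} equality holds for $\rho=\tau$. Thus
$P[\uB_\tau<a<B_\tau]\le P[\uB_\sigma<a<B_\sigma]$. Adding $\mu((-\infty,a))$
gives the second assertion if $\mu(\{a\})=0$. Left-continuity extends it to all
$a$.
\end{proof}

\section{Uniqueness}\label{s:unique}

\subsection{Uniqueness of the Perkins Solution}

\begin{prp}\label{prp:unique}
Any two barrier solutions $\tau$ and $\sigma$ agree a.s.\ on
$\{\tau>0,\sigma>0\}$.
\end{prp}

\begin{proof}
Apply Proposition \ref{prp:opt} in both directions. By (a), $h_\tau=h_\sigma$ and
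the two maxima have the same law. By (b), $k_\tau=k_\sigma$, and then
\eqref{eq:parity} gives $v_\tau=v_\sigma$. By Lemma \ref{lem:two}, $\tau$ and
$\sigma$ respect the same lines. Lemma \ref{lem:count} now shows that a.s.\
$\sigma\le\tau$ on $\{\tau>0\}$ and $\tau\le\sigma$ on $\{\sigma>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa:=\lambda\wedge\mu$ and $c:=1-\kappa(\R)$. If $c=0$, take $\tau_P=0$.
Otherwise $\lambda':=(\lambda-\kappa)/c$ and $\mu':=(\mu-\kappa)/c$ are mutually
singular probability measures in convex order, with finite second moments. Let
$R$ be the barrier that Proposition \ref{prp:exist} provides for them, and set
\[
  \tau_P:=0\ \text{ on }\ Z:=\Big\{U<\frac{d\kappa}{d\lambda}(B_0)\Big\},\qquad
  \tau_P:=\tau_R\ \text{ on }\ Z^c.
\]
Conditionally on $Z^c$, $B$ is a Brownian motion with starting law $\lambda'$. So
$\tau_P$ satisfies \eqref{eq:zero}, is integrable, and embeds
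$\kappa+c\mu'=\mu$. If $\lambda\perp\mu$, then $Z$ is null, which gives (ii).
Part (i) is Proposition \ref{prp:opt}. Part (iii) is Proposition
\ref{prp:unique}, together with the fact that every solution $\sigma$ satisfies
$P[\sigma=0,\,B_0\in\cdot\,]\le\kappa$.
\end{proof}

\begin{rem}
In fact every barrier solution $\sigma$ satisfies \eqref{eq:zero}. For $a<b$, the
right derivative of $h_\sigma$ in $a$ determines
$P[B_\sigma\le a,\ \oB_\sigma>b]$, and by \eqref{eq:W},
\[
  P[\uB_\sigma<a,\ B_\sigma>b]=\int_{(b,\infty)}\frac{k_\sigma(a,dx)}{x-a}.
\]
These probabilities determine the laws of $(B_\sigma,\oB_\sigma)$ and
$(\uB_\sigma,B_\sigma)$ off the diagonal. By Lemma \ref{lem:entry} they determine
$P[\sigma>0]=P[B_\sigma<\oB_\sigma]+P[\uB_\sigma<B_\sigma]$. Since
$h_\sigma=h_{\tau_P}$ and $k_\sigma=k_{\tau_P}$, the measure
$P[\sigma=0,\,B_0\in\cdot\,]\le\kappa$ has mass $\kappa(\R)$, so it equals
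$\kappa$.
\end{rem}

\subsection{Two Examples}\label{s:example}
We close by showing that the qualifications in parts (i) and (iii) of Theorem
\ref{thm:main} are needed. The first example is a variant of the one in
\cite{Gr23}. For $0<\alpha\le\frac14$ let
\[
  \lambda=\tfrac12(\delta_{-1}+\delta_1),\qquad
  \mu=\alpha\delta_0+\tfrac{1-\alpha}2(\delta_{-2}+\delta_2).
\]
By the gambler's ruin formula, $\tau_P$ is the hitting time of the barrier formed
by $V(-1/(1-2\alpha),0)$ and all lines of level $\pm2$. Only paths started at
$-1$ stop at $0$, and $P[\uB_{\tau_P}<0]=\frac34$. The same rule applied to $-B$
is a solution $\sigma$ with $P[\uB_\sigma<0]=\frac34-\alpha$. So $\tau_P$ need
not maximize the law of the minimum among all solutions.

Next let $\lambda=\delta_0$ and
$\mu=\frac12\delta_0+\frac14(\delta_{-1}+\delta_1)$. One may stop at time $0$
either on $\{U<\frac12\}$ or on $\{U>\frac12\}$, and otherwise at
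$T_{-1}\wedge T_1$. Both rules are barrier solutions satisfying \eqref{eq:zero},
with the same barrier, yet they differ almost surely.

\end{document}
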